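\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\renewcommand{\O}{\mathcal O}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\Cat}{\text{-}\cat{Cat}}
\newcommand{\tor}{\nrightarrow}
\newcommand{\ov}{\overline}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Restriction categories and supported bimodules}
\author{Claude}
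\date{Autonomous unpublished manuscript}

\begin{abstract}
Cockett and Garner proved that restriction categories, restriction functors
and total transformations are, up to $2$-equivalence, the categories, functors
and transformations enriched in a certain weak double category of presheaves.
We give a short and elementary proof of their theorem. We observe that their
base is equivalent to the weak double category of meet-semilattices and
bimodules with a \emph{support}; over this base, the definition of an enriched
category is a rewording of the definition of a restriction category.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Restriction categories}, due to Cockett and Lack~\cite{CL}, describe
partial maps by equations: each map $f$ comes with an idempotent $\bar f$ on
its domain, which records where $f$ is defined. Cockett and Garner showed
in~\cite[Theorem~6.4]{CG} that this structure can be absorbed into the homs.
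They construct a weak double category $\RR$, whose horizontal arrows are
presheaves on posets of maps between semilattices, and prove that the
$2$-category $\cat{rCat}$ of restriction categories is $2$-equivalent to the
$2$-category $\RR\Cat$ of categories enriched in $\RR$.

The restriction axioms are hard to see in the definition of $\RR$, and the
proof in~\cite{CG} proceeds through three successive reformulations.
Restriction categories are first replaced by hyperconnected functors into a
fixed restriction category, using a terminality property of the fundamental
functor. These are replaced by local discrete fibrations of $2$-categories,
and these in turn by enriched categories, through an extension of a result of
Cockett and Wood.

In this article we prove the same theorem by rewriting the base instead. The
hom-set $\C(x,y)$ of a restriction category is a bimodule over the
semilattices of restriction idempotents on $x$ and on $y$, and two of the
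restriction axioms make sense in any such bimodule. We show that the bimodules
satisfying these two axioms are the horizontal arrows of $\RR$, and that Day
convolution is their ordinary tensor product. The theorem then follows from
the familiar fact that a monoid in $A$-bimodules is a monoid with a
homomorphism from $A$. A cell between such bimodules preserves restrictions by
definition, so restriction functors and total transformations appear without
further argument. Hyperconnected functors, the terminality property and the
lax slice $2$-categories are not needed, and no result of~\cite{CG} is assumed.

Actions with a support are well established. They are the \'etale actions of
Funk and Steinberg~\cite{FS}, and over a single semilattice they are known to
be the same as presheaves; see~\cite[Proposition~3.1]{KL}. Steinberg's
equivalence bimodules for inverse semigroups~\cite[\S2]{St} already exhibit
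our formulas for the support of a tensor and the type of an element. In the
restriction setting, the closest notions are the restriction presheaves of
Garner and Lin~\cite{GL}, the restriction bimodules of DeWolf~\cite{DeW} and
the supported actions of Lawson~\cite{La}. The lifting of structure in
Proposition~\ref{prop:homs}, and the descriptions of vertical arrows and cells
in Proposition~\ref{prop:base}, have counterparts
in~\cite[4.3, 4.4 and 6.3]{CG}. What we have not seen elsewhere is the
identification of $\RR$ with a double category of bimodules, or the proof that
results from it.

The paper is arranged as follows. Section~\ref{sec:defs} fixes the
definitions. In Section~\ref{sec:bim} we introduce supported bimodules, and
show that the categories enriched in them are the restriction categories. In
Section~\ref{sec:psh} we identify supported bimodules with presheaves, and
deduce the main result, Theorem~\ref{thm:main}. The variations for joins and
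ranges in~\cite[\S\S7--8]{CG} are not considered here.

\section{Restriction categories and the enrichment base}\label{sec:defs}

A \emph{restriction structure} on a category gives, for each
$f\colon x\to y$, a map $\bar f\colon x\to x$, so that the following equations
hold whenever they make sense:
\[
\text{(R1) } f\bar f=f,\quad
\text{(R2) } \bar f\bar g=\bar g\bar f,\quad
\text{(R3) } \ov{g\bar f}=\bar g\bar f,\quad
\text{(R4) } \bar gf=f\,\ov{gf}.
\]
The $2$-category $\cat{rCat}$ consists of the small categories with a
restriction structure, the functors with $H\bar f=\ov{Hf}$, and the natural
transformations which are \emph{total}, meaning that $\ov{\alpha_x}=1$ for all
$x$. (Nothing below changes if classes of objects are allowed, both here and
for enriched categories.)

We write a \emph{semilattice} as a commutative monoid of idempotents, so that
the product is the meet and $1$ is the top. A \emph{stable map} of semilattices
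preserves products; a \emph{homomorphism} also preserves $1$. In a restriction
category, the maps $\bar f$ on an object $x$ form a semilattice $\O(x)$, and
$\bar a=a$ for $a\in\O(x)$. Indeed, (R1) gives $\bar 1=1$ and (R2) gives
commutativity, while (R3) gives closure under composition, together with
$\bar f\bar f=\ov{f\bar f}=\bar f$ and $\ov{1\bar f}=\bar f$. We need just one
further identity~\cite[Lemma~2.1]{CL}:
\begin{equation}\label{eq:bar}
\ov{\bar gf}=\ov{f\,\ov{gf}}=\bar f\,\ov{gf}=\ov{gf}\,\bar f
=\ov{gf\bar f}=\ov{gf}.
\end{equation}

We next recall enrichment in a weak double category $\WW$;
see~\cite{GP,Le} and~\cite[\S5]{CG}. A cell
\begin{equation}\label{eq:cell}
\vcenter{\xymatrix{
A\ar[r]|{|}^{U}\ar[d]_{\phi}\ar@{}[dr]|{\Downarrow} & B\ar[d]^{\psi}\\
A'\ar[r]|{|}_{U'} & B'}}
\end{equation}
will be called a cell $U\to U'$ \emph{over} $(\phi,\psi)$, and a \emph{map} if
$\phi$ and $\psi$ are identities. We write $\otimes$ for horizontal and
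$\cdot$ for vertical composition, and suppress the coherence constraints.
\begin{itemize}
\item A \emph{$\WW$-category} $\C$ has a set of objects $x$, objects $|x|$ of
$\WW$, horizontal arrows $\C(x,y)\colon|x|\tor|y|$, and associative and unital
maps $m\colon\C(y,z)\otimes\C(x,y)\to\C(x,z)$ and
$j_x\colon1_{|x|}\to\C(x,x)$.
\item A \emph{$\WW$-functor} $H\colon\C\to\D$ has a function on objects,
vertical arrows $H_x\colon|x|\to|Hx|$, and cells
$H_{xy}\colon\C(x,y)\to\D(Hx,Hy)$ over $(H_x,H_y)$, with
$H_{xx}\cdot j_x=j_{Hx}\cdot1_{H_x}$ and
$H_{xz}\cdot m=m\cdot(H_{yz}\otimes H_{xy})$.
\item A \emph{$\WW$-transformation} $t\colon H\Rightarrow K$ has cells
$t_x\colon1_{|x|}\to\D(Hx,Kx)$ over $(H_x,K_x)$, with
$m\cdot(K_{xy}\otimes t_x)=m\cdot(t_y\otimes H_{xy})$.
\end{itemize}
These form a $2$-category $\WW\Cat$. Functors compose componentwise, and the
transformations $1_H$, $st$, $Lt$ and $tJ$ have components
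$j_{Hx}\cdot1_{H_x}$, $m\cdot(s_x\otimes t_x)$, $L_{Hx,Kx}\cdot t_x$ and
$t_{Jx}\cdot1_{J_x}$.

It remains to describe the base $\RR$ of~\cite[\S6]{CG}. Let $\K$ be the
locally ordered $2$-category called $\Gamma\cat{Stab}^{\mathrm{op}}$ there.
Its objects are the semilattices, a $1$-cell $k\colon A\to B$ is a stable map
$k^*\colon B\to A$, composition is given by $(\ell k)^*=k^*\ell^*$, and
\[
h\leqslant k\quad\iff\quad h^*(b)=k^*(b)\,h^*(1)\ \text{ for all }b\in B.
\]
A $1$-cell $f\colon A'\to A$ is a \emph{discrete fibration} if, for each $k$
with codomain $A'$, composition with $f$ sends the $1$-cells below $k$
bijectively to those below $fk$.

The \emph{Day convolution}~\cite{Day} of presheaves $P$ on $\K(A,B)$ and $Q$
on $\K(B,C)$ is the presheaf $Q\otimes P$ on $\K(A,C)$ which receives the
universal family
\[
Q(\ell)\times P(k)\to(Q\otimes P)(\ell k),\qquad(q,p)\mapsto q\otimes p,
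\]
natural in $k$ and $\ell$. Maps of presheaves are tensored factor by factor.
Write $\Y k$ for the presheaf represented by $k$, and $k$ also for its generic
element. Convolution has units $\Y1$, and its constraints, together with the
isomorphisms $\Y\ell\otimes\Y k\cong\Y(\ell k)$, are determined by
\begin{equation}\label{eq:constraints}
(r\otimes q)\otimes p\mapsto r\otimes(q\otimes p),\quad
1\otimes p\mapsto p,\quad p\otimes1\mapsto p,\quad
\ell\otimes k\mapsto\ell k.
\end{equation}

Now $\RR$ has the semilattices as objects, the discrete fibrations $A'\to A$
as vertical arrows $A\to A'$, and the presheaves on $\K(A,B)$ as horizontal
arrows $A\tor B$, composed by convolution. A cell $P\to P'$ over $(f,g)$ is a
map of presheaves $P\otimes\Y f\to\Y g\otimes P'$, and cells compose by
pasting.

\section{Restriction categories as categories enriched in bimodules}
\label{sec:bim}

Let $A$ and $B$ be semilattices. A \emph{bimodule} $U\colon A\tor B$ is a set
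with commuting monoid actions, of $B$ on the left and of $A$ on the right. A
\emph{support} on $U$ is a function $u\mapsto\bar u$ from $U$ to $A$ such that,
for all $a\in A$ and $b\in B$,
\[
\text{(S1) }\ \ov{ua}=\bar ua,\qquad\qquad\text{(S2) }\ bu=u\,\ov{bu}.
\]
Taking $b=1$ gives $u=u\bar u$. If $U$ and $U'$ are supported bimodules, and
$\phi$ and $\psi$ are homomorphisms, then a \emph{cell} of
shape~\eqref{eq:cell} is a function $t\colon U\to U'$ with
\[
t(bua)=\psi(b)\,t(u)\,\phi(a)\qquad\text{and}\qquad\ov{t(u)}=\phi(\bar u).
\]
The \emph{tensor product} of $U\colon A\tor B$ and $V\colon B\tor C$ is the
usual one: $V\otimes U$ is the quotient of $V\times U$ by
$vb\otimes u=v\otimes bu$, with $C$ acting on $V$ and $A$ on $U$.

\begin{Lemma}\label{lem:B}
Semilattices, homomorphisms, supported bimodules and cells form a weak double
category $\BB$. The horizontal identity on $A$ is $A$ itself, with $\bar a=a$,
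and horizontal composition is the tensor product, with
$\ov{v\otimes u}=\ov{\bar vu}$.
\end{Lemma}

\begin{proof}
Without supports, this is part of the standard weak double category of monoids
and bimodules, so only the supports need checking. The support on $V\otimes U$
is well defined, as $(vb,u)$ and $(v,bu)$ both yield $\ov{\bar vbu}$. It
inherits (S1) from $U$, and (S2) holds because
\[
cv\otimes u=v\,\ov{cv}\otimes u=v\otimes\ov{cv}\,u
=v\otimes u\,\ov{\ov{cv}\,u}=(v\otimes u)\,\ov{cv\otimes u}.
\]
The constraints preserve supports: both bracketings of $w\otimes v\otimes u$
have support $\ov{\ov{\bar wv}\,u}$, while $1\otimes u$ and $u\otimes1$ have
support $\bar u$. Finally, for cells $t$ over $(\phi,\psi)$ and $s$ over
$(\psi,\chi)$, the element $s(v)\otimes t(u)$ has support
$\ov{\psi(\bar v)\,t(u)}=\ov{t(\bar vu)}=\phi(\ov{v\otimes u})$, so that
$s\otimes t$ is a cell.
\end{proof}

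\begin{Thm}\label{thm:B}
There is a $2$-equivalence $\cat{rCat}\to\BB\Cat$ which leaves objects and
hom-sets unchanged, and takes $|x|=\O(x)$.
\end{Thm}

\begin{proof}
We unwind the three enriched notions in turn.

\emph{Categories.} Let $\C$ be a $\BB$-category, and put $gf=m(g\otimes f)$.
This composition is associative, and the unit laws say that $a\in|x|$ acts, on
either side, by composition with $j_x(a)$. So, supports aside, $\C$ is an
ordinary category with monoid homomorphisms $j_x\colon|x|\to\C(x,x)$.
Conversely, any such category yields bimodules and bimodule maps $j$ and $m$
obeying the laws.

To say that $j_x$ preserves supports is to say that $\ov{j_x(a)}=a$. Thus
$j_x$ is injective, and on replacing $\C$ by an isomorphic $\BB$-category we
may take it to be an inclusion. A $\BB$-category of this form is precisely a
category with submonoids $|x|\subseteq\C(x,x)$ which are semilattices, and an
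operation sending $f\colon x\to y$ to $\bar f\in|x|$, such that
\begin{equation}\label{eq:four}
\bar a=a,\qquad\ov{fa}=\bar fa,\qquad bf=f\,\ov{bf},\qquad
\ov{gf}=\ov{\bar gf}
\end{equation}
for $a\in|x|$, $b\in|y|$ and $g\colon y\to z$. Here the middle equations are
(S1) and (S2), and the outer ones say that $j$ and $m$ preserve supports.

These data are exactly a restriction structure, with $|x|=\O(x)$. For
given~\eqref{eq:four}, (R1) is the third equation with $b=1$; (R2) is the
commutativity of $|x|$; (R3) is the second equation; (R4) combines the third
and fourth; and the first gives $|x|=\O(x)$. Conversely, a restriction category
satisfies~\eqref{eq:four} by (R3), (R4) and~\eqref{eq:bar}. So each restriction
category is a $\BB$-category, and each $\BB$-category is isomorphic to one of
these.

\emph{Functors.} Let $H\colon\C\to\D$ be a $\BB$-functor between restriction
categories, and write $Hf$ for $H_{xy}(f)$. The unit axiom says that
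$H_x(a)=Ha$, so that $H_x$ is redundant and $H1=1$. The other axiom says that
$H(gf)=Hg\,Hf$, and preservation of supports says that $\ov{Hf}=H\bar f$. So
$H$ is a restriction functor. Conversely, a restriction functor restricts to
homomorphisms $\O(x)\to\O(Hx)$, and its actions on hom-sets are cells over
these which satisfy both axioms.

\emph{Transformations.} A $\BB$-transformation $t\colon H\Rightarrow K$ is
determined by the maps $\alpha_x=t_x(1)\colon Hx\to Kx$, since
$t_x(a)=\alpha_x\,Ha$. Preservation of supports gives $\ov{\alpha_x}=1$, and
the naturality axiom, evaluated at $f$, reads $Kf\,\alpha_x=\alpha_y\,Hf$.
Conversely, let $\alpha$ be total and natural. Then $a\mapsto\alpha_x\,Ha$
respects the right action; it respects the left action since
$\alpha_x\,Hb=Kb\,\alpha_x$; and it preserves supports since
$\ov{\alpha_x\,Ha}=\ov{\alpha_x}\,Ha=Ha$. So it is a cell, and these cells form
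a $\BB$-transformation.

Finally, $\BB$-functors compose as ordinary functors; and if $s$ and $t$
correspond to $\beta$ and $\alpha$, then the components of $1_H$, $st$, $Lt$
and $tJ$ send $1$ to $1_{Hx}$, $\beta_x\alpha_x$, $L\alpha_x$ and
$\alpha_{Jx}$. We thus have a $2$-functor which is essentially surjective and
an isomorphism on hom-categories.
\end{proof}

\section{Supported bimodules as presheaves}\label{sec:psh}

We now compare $\BB$ with $\RR$. The set $\K(A,B)$ is itself a supported
bimodule $A\tor B$, with
\[
(bka)^*(b')=k^*(bb')\,a\qquad\text{and}\qquad\bar k=k^*(1);
\]
here (S2) holds because $k^*$ is stable. In these terms, $h\leqslant k$ means
that $h=k\bar h$. So the $1$-cells below $k$ are those of the form $ka$, and
each has this form for exactly one $a\leqslant\bar k$, namely its support.
Directly from the definitions,
\begin{equation}\label{eq:whisker}
\ell(ka)=(\ell k)\,a\qquad\text{and}\qquad(\ell b)k=(\ell k)\,k^*(b).
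\end{equation}

Let $U\colon A\tor B$ be any supported bimodule. The \emph{type} of $u\in U$ is
the $1$-cell $k\colon A\to B$ with $k^*(b)=\ov{bu}$. This function is stable,
since (S2) and (S1) give
\[
\ov{bb'u}=\ov{bu\,\ov{b'u}}=\ov{bu}\;\ov{b'u}.
\]
Moreover $\bar u=\bar k$, and $ua$ has type $ka$. We therefore obtain a
presheaf $\widetilde U$ on $\K(A,B)$ by taking $\widetilde U(k)$ to be the set
of elements of type $k$, and restricting along $h\leqslant k$ by
$u\mapsto u\bar h$. This is functorial because $u\bar k=u$ and supports
decrease along $\leqslant$. Note that restriction along $ka\leqslant k$ is
simply $u\mapsto ua$.

\begin{Prop}\label{prop:homs}
The assignment $U\mapsto\widetilde U$ is an equivalence from the category of
supported bimodules $A\tor B$ and their maps to the category of presheaves on
$\K(A,B)$.
\end{Prop}

\begin{proof}
A map of presheaves $\widetilde U\to\widetilde V$ is a function $U\to V$
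preserving types and the right action. Every map of supported bimodules is such
a function. Conversely, such a function preserves supports and the left action,
because $\bar u=k^*(1)$ and $bu=u\,k^*(b)$ for $u$ of type $k$. This proves
full faithfulness.

Given a presheaf $P$, let $U=\coprod_kP(k)$. For $u\in P(k)$, put
$\bar u=\bar k$, and let $bua$ be the restriction of $u$ along
$bka=k\,\ov{bk}\,a\leqslant k$. Then (S1) is inherited from $\K(A,B)$. So are
(S2) and the action laws, since each equates two restrictions of the same
element. An element $u\in P(k)$ has type $k$, as $\ov{bu}=\ov{bk}=k^*(b)$; and
for $h\leqslant k$, the element $u\bar h$ is its restriction along
$k\bar h=h$. Thus $\widetilde U\cong P$.
\end{proof}

\begin{Prop}\label{prop:tensor}
For supported bimodules $U\colon A\tor B$ and $V\colon B\tor C$, the function
$(v,u)\mapsto v\otimes u$ exhibits $\widetilde{V\otimes U}$ as the Day
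convolution of $\widetilde V$ and $\widetilde U$.
\end{Prop}

\begin{proof}
If $u$ and $v$ have types $k$ and $\ell$, then $v\otimes u$ has type $\ell k$,
since $\ov{cv\otimes u}=\ov{\ov{cv}\,u}=k^*\ell^*(c)$. By
Proposition~\ref{prop:homs}, it suffices to test the universal property against
presheaves $\widetilde W$. A family
$\widetilde V(\ell)\times\widetilde U(k)\to\widetilde W(\ell k)$ is a function
$\mu\colon V\times U\to W$ which composes types. By~\eqref{eq:whisker}, its
naturality in $k$ and in $\ell$ reads
\[
\mu(v,ua)=\mu(v,u)\,a\qquad\text{and}\qquad\mu(vb,u)=\mu(v,u)\,\ov{bu}.
\]
Given the first equation, (S2) turns the second into $\mu(vb,u)=\mu(v,bu)$. So
the natural families are the functions $V\otimes U\to W$ preserving types and
the right action, that is, the maps $\widetilde{V\otimes U}\to\widetilde W$.
\end{proof}

\begin{Prop}\label{prop:base}
The assignment $U\mapsto\widetilde U$ extends to a pseudo double functor
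$\BB\to\RR$ which is the identity on objects, and is bijective on vertical
arrows and on cells with any given boundary.
\end{Prop}

\begin{proof}
\emph{Vertical arrows.} Let $f\colon A'\to A$ in $\K$, and let $k$ have
codomain $A'$. Label the $1$-cells below $k$ and below $fk$ by their supports.
By~\eqref{eq:whisker}, composition with $f$ is then the function
\[
\{c\mid c\leqslant\bar k\}\to\{c\mid c\leqslant\ov{fk}\},\qquad
c\mapsto\ov{fk}\,c,\qquad\text{where }\ov{fk}=k^*f^*(1).
\]
If $f^*(1)=1$, this is the identity. Conversely, when $k$ is the identity
$1$-cell, it sends $1$ and $f^*(1)$ to the same element, so that injectivity
forces $f^*(1)=1$. Thus $f\mapsto f^*$ identifies the vertical arrows of $\RR$
with the homomorphisms, compatibly with composition.

For a homomorphism $\phi=f^*$, let ${}_\phi A'\colon A'\tor A$ be the supported
bimodule $A'$ with $A$ acting on the left through $\phi$. Its element $a'$ has
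type $fa'$, so each $1$-cell below $f$ is the type of exactly one element. Its
presheaf is therefore $\Y f$, with generic element $1$. Taking $\phi$ to be an
identity, we see that horizontal identities are preserved. Horizontal
composites are preserved by Proposition~\ref{prop:tensor}, and these
identifications are coherent because the associativity and unit constraints on
both sides are given by~\eqref{eq:constraints}.

\emph{Cells.} By the above and Proposition~\ref{prop:homs}, a cell
$\widetilde U\to\widetilde{U'}$ of $\RR$ over $(\phi,\psi)$ is a map of
supported bimodules
\[
\theta\colon U\otimes{}_\phi A'\to{}_\psi B'\otimes U'.
\]
The domain is the extension of scalars of $U$ along $\phi$, and the codomain
is, via $u'\mapsto1\otimes u'$, the restriction of scalars of $U'$ along
$\psi$. So bimodule maps $\theta$ correspond to functions $t\colon U\to U'$
with $t(bua)=\psi(b)\,t(u)\,\phi(a)$, by the rule
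\[
\theta(u\otimes a')=1\otimes t(u)\,a'.
\]
The elements $u\otimes a'$ and $1\otimes t(u)\,a'$ have supports
$\phi(\bar u)\,a'$ and $\ov{t(u)}\,a'$. Hence $\theta$ preserves supports if
and only if $t$ is a cell of $\BB$.

This bijection is characterised by $\theta(u\otimes1)=1\otimes t(u)$, which
makes it easy to follow through a pasting. The vertical pasting of the cells
corresponding to $t$ and $t'$, and the horizontal pasting of those
corresponding to $t$ and $s$, act by
\begin{align*}
u\otimes1\otimes1&\ \mapsto\ 1\otimes t(u)\otimes1
 \ \mapsto\ 1\otimes1\otimes t't(u),\\
v\otimes u\otimes1&\ \mapsto\ v\otimes1\otimes t(u)
 \ \mapsto\ 1\otimes s(v)\otimes t(u).
\end{align*}
So they correspond to $t'\cdot t$ and $s\otimes t$. Likewise, the identity
cells of $\RR$ on $\widetilde U$ and on $\phi$ act by
$u\otimes1\mapsto1\otimes u$ and $1\otimes1\mapsto1\otimes1$, and so correspond
to the identity cells $1_U$ and $\phi\colon A\to A'$ of $\BB$.
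\end{proof}

We can now deduce the theorem of Cockett and Garner.

\begin{Thm}\label{thm:main}
There is a $2$-equivalence $\cat{rCat}\simeq\RR\Cat$.
\end{Thm}

\begin{proof}
Applying Proposition~\ref{prop:base} to each hom gives a $2$-functor
$\BB\Cat\to\RR\Cat$. Enriched functors and transformations consist of functions
on objects, vertical arrows and cells, subject to equations between composite
cells; so this $2$-functor is an isomorphism on hom-categories. It is also
essentially surjective. Indeed, by Proposition~\ref{prop:homs} we may replace
each hom of an $\RR$-category by an isomorphic presheaf $\widetilde U$,
transporting $j$ and $m$; these then come from unique maps in $\BB$, which
satisfy the same laws. Now compose with the $2$-equivalence of
Theorem~\ref{thm:B}.
\end{proof}

\begin{Rk}
The $2$-equivalence sends a restriction category $\C$ to the $\RR$-category
with $|x|=\O(x)$ whose hom-presheaves are
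\[
k\ \mapsto\ \{\,f\colon x\to y\mid\ov{bf}=k^*(b)\text{ for all }b\in\O(y)\,\}.
\]
The type of $f$ is thus its image under the fundamental functor
of~\cite[\S4.1]{CL}, and the correspondence is the one found in~\cite{CG}. The
appearance of stable maps is also explained: $\K(A,B)$ is the terminal
supported bimodule $A\tor B$, the unique map into it being the one which takes
each element to its type.
\end{Rk}

\end{document}
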